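\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prn}{\mathrm{Pr}}
\newcommand{\Imag}{\mathrm{Im}\,}

\begin{document}

\title{Sound in cylindrically trapped gases beyond the one-dimensional regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sound in a gas with radial harmonic confinement without assuming that the fluctuations are uniform across the cloud. Two-fluid hydrodynamics is reduced to a radial problem valid for any ratio $\Omega$ between the frequency and the radial diffusion rate. For large $\Omega$ we obtain the response function, with an error bound, for a general equation of state above and below $T_C$. The dissipationless theory turns out not to be the limit. Its continuum is replaced by discrete lines whose widths vanish as $1/\ln\Omega$, and the adiabatic sound of the classical gas acquires a relative width proportional to $(\ln\Omega/\Omega)^{1/5}$. We also derive the high frequency dispersion relation of first and second sound. Near $T_C$ the second sound velocity vanishes with exponent $1/3$ instead of $5/6$, and the mode is damped by radiation into the normal cloud.
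\end{abstract}

\maketitle

The velocity of second sound gives direct access to the superfluid density \cite{landau}. In Fermi gases it was first measured in an elongated trap \cite{sidorenkov}. The analysis relied on the 1D two-fluid equations of Bertaina, Pitaevskii and Stringari \cite{BPS}, developed further in \cite{hou,liuhu} and reviewed in \cite{review}. These equations require $\omega\ll\omega_\perp^2\tau$, where $\omega_\perp$ is the radial trapping frequency and $\tau$ a collision time, so that the temperature and the normal velocity are radially uniform. Much less is known in the opposite regime. In \cite{BPS} it was treated for the classical ideal gas by dropping the viscosity $\eta$ and the thermal conductivity $\kappa$. This gave the adiabatic sound of \cite{NG} and a continuum with phase velocities below $c_0=\sqrt{8T/5m}$, made of internal waves of the kind studied in \cite{BC,CG}. Below $T_C$ there are kinetic simulations \cite{arahata}, but we know of no dispersion relation for this regime. In this Letter we derive a theory which covers both regimes and solve it at high frequency in both phases.

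The main difficulty is that $\eta$ and $\kappa$ stay finite as the density vanishes. However large the frequency, they dominate in the tail of the cloud, a region which damping calculations usually remove by a cutoff \cite{KPS}. The upper atmosphere poses the same problem. Yanowitch \cite{yanowitch} showed that in a planar isothermal atmosphere the viscous layer reflects internal waves, with a modulus ($e^{-\pi k}$ in the notation below) which does not vanish with $\eta$. Heat conduction and Lamb waves were considered by Lindzen and Blake \cite{lindzen}. Exact solutions with heat conduction alone, and approximate ones with both processes, are given in \cite{rudenko,alkahby}. The idea of a reflecting layer and the value of this modulus belong to that literature. We add the two-fluid problem in a trap, an exact reduction of the layer equations for any Prandtl number, and a proof that the resulting response is asymptotically correct.

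We start from the linearized two-fluid equations \cite{khalatnikov} in the potential $U=m\omega_\perp^2r_\perp^2/2$. As in \cite{BPS} we neglect radial inertia, bulk viscosities, and all dissipative terms except the radial diffusion of heat and of axial momentum. This is the limit $\omega/\omega_\perp\to0$ at fixed $\omega/\omega_\perp^2\tau$, and our results are statements about this limit. We use units $m=k_B=T=1$ and the coordinate $x=U/T$, with primes for $d/dx$. The area element is proportional to $dx$, and $\nabla_\perp^2=2\omega_\perp^2\partial_xx\partial_x$.

A superfluid core $x<x_c$ is surrounded by a normal shell, with $x_c=0$ above $T_C$. Let $n=n_s+n_n$ and $s$ be the particle and entropy densities, and $H$ the positive Hessian matrix of the pressure $P(\mu,T)$. Let $c_p$ be the specific heat per particle and $\beta$ the thermal expansion coefficient, assumed positive in the shell. We take $H$, $\eta>0$ and $\kappa>0$ smooth up to $x_c$ on either side, so that their critical singularities are rounded. We take $n_n>0$ continuous with square integrable derivative, which allows $n_s\propto(x_c-x)^{2/3}$. At large $x$ the virial expansion gives
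\be
ne^{x}\to n_0,\quad \beta\to1,\quad c_p\to\tfrac52,\quad (\eta,\kappa)\to(\eta_\infty,\kappa_\infty),
\label{tail}
\ee
with corrections $O(e^{-x})$, also for the derivatives. We define $\tau=\eta_\infty/n_0$, the Prandtl number $\Prn=5\eta_\infty/2\kappa_\infty$, and
\be
\Omega=\frac{\omega}{2\omega_\perp^2\tau},\qquad
\epsilon=\frac{2i\omega_\perp^2}{\omega},\qquad
\lambda=\frac{q^2}{\omega^2}=\frac1{c^2}.
\ee

\textit{Arbitrary frequency.} We apply a radially uniform potential $Ve^{i(qz-\omega t)}$ and define the response by $\int\delta n\,dx=-\chi V$. Put $h=\delta\mu+V$, $\theta=\delta T$, $Y=(h,\theta)$, $w=(n,s)$ and $p=w\cdot Y$. The axial velocities are $v_s^z=qh/\omega$ and $v_n^z\equiv qu/\omega$. Radial mechanical equilibrium, $\delta P'=-\delta n$, and the radial equation for the superfluid give
\be
nh'+s\theta'=0\ \ (x>x_c),\qquad h'=\theta'=0\ \ (x<x_c).
\label{constraint}
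\ee
If $\xi_s$ and $\xi_n$ are the displacements of the two fluids in $x$, the remaining equations are
\begin{align}
\delta n+(n_s\xi_s+n_n\xi_n)'&=\lambda(n_sh+n_nu),\nonumber\\
\delta s+(s\xi_n)'-\epsilon(x\kappa\theta')'&=\lambda su,\label{HD}\\
n_nu-\epsilon(x\eta u')'&=\psi\equiv n_nh+s\theta.\nonumber
\end{align}
We multiply them by $\tilde h$, $\tilde\theta$ and $\lambda\tilde u$, where the test field $\tilde\Psi=(\tilde Y,\tilde u)$ also obeys (\ref{constraint}), and integrate. The displacements then drop out. Since $w'=-H(1,0)$, one has $\tilde p\,'=-(H\tilde Y)_1$, and the force reduces to a term on the axis. The result is
\be
\mathcal B(\Psi,\tilde\Psi)=V\tilde p(0)\quad\text{for all }\tilde\Psi,
\label{weak}
\ee
with the symmetric bilinear form
\begin{multline}
\mathcal B=\int_0^\infty\!dx\,\Big\{\tilde Y\cdot HY
+\lambda\big[n_nu\tilde u-n_sh\tilde h-\psi\tilde u-\tilde\psi u\big]\\
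+\epsilon x\big[\kappa\theta'\tilde\theta'+\lambda\eta u'\tilde u'\big]\Big\}.
\label{form}
\end{multline}
All fields are required to have finite energy and finite dissipation. The response is $\chi=n(0)-G$, with $G=p(0)/V$. For real $q$ and $\omega>0$, the choice $V=1$, $\tilde\Psi=\Psi^*$ gives
\be
\Imag\chi=|\epsilon|\int x\big(\kappa|\theta'|^2+\lambda\eta|u'|^2\big)dx .
\label{diss}
\ee
For $\Omega\to0$ only constant fields survive in (\ref{form}). The vanishing of its determinant on such fields is the 1D dispersion relation, Eq.~(7) of \cite{BPS}.

In the shell it is convenient to use $\phi=p/n=h+\sigma\theta$, with $\sigma=s/n$. The Maxwell relation $\sigma'=\beta$ turns (\ref{constraint}) into $\phi'=\beta\theta$. From $\delta\sigma=c_p\theta-\beta\phi$ and $(HY)_1=-(n\phi)'$ one finds $Y\cdot HY=nc_p\theta^2-(n\phi^2)'$. The shell equations are therefore
\begin{align}
n(u-\phi)&=\epsilon(x\eta u')',\label{sh1}\\
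-\big\{\beta^{-1}[nc_p\theta-\epsilon(x\kappa\theta')']\big\}'&=\lambda nu.\label{sh2}
\end{align}

A first consequence is that there is no continuum at real frequencies. The terms $\tilde Y\cdot HY$ and $n_nu\tilde u$, together with the gradient terms, are coercive unless $\epsilon$ is real and negative. The other terms of (\ref{form}) are compact, because a function with finite $\int x|f'|^2dx$ grows at most as $\sqrt{\ln x}$ while the weights decay exponentially. For real $q,\omega\neq0$, a solution with $V=0$ has no dissipation, so $\theta$ and $u$ are constant. Equation (\ref{sh1}) then gives $\phi=u$, hence $\theta=0$, and (\ref{sh2}) gives $u=0$. By the analytic Fredholm theorem, $\chi$ is meromorphic in $\omega$ off the negative imaginary axis and regular at real $\omega\ne0$. From now on $q$ is real and $\omega>0$.

\textit{Dissipationless solutions.} For $\epsilon=0$ one has $u=\psi/n_n$, and in the shell
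\be
(ng\phi')'+\lambda n\phi=0,\qquad g=c_p/\beta^2 .
\label{SL}
\ee
This equation has two solutions $\phi_\pm=e^{(1/2\mp\gamma)x}[1+O(e^{-x})]$, where
\be
\gamma=\tfrac12\sqrt{1-c_0^2/c^2},
\ee
and $\gamma=ik$ with $k>0$ for $c<c_0$. The solution $\phi_+$ has finite energy for $c>c_0$ and carries energy outwards for $c<c_0$. We keep a general combination $\phi=a(\phi_++R\phi_-)$. After an integration by parts the shell contributes $Z\phi(x_c)\tilde\phi(x_c)$ to (\ref{form}), with the impedance
\be
Z=n\,(1-g\phi'/\phi)\big|_{x=x_c+0}.
\ee
In the core $Y$ is constant and $\phi(x_c)=e\cdot Y$, with $e=(1,\sigma(x_c))$. Equation (\ref{weak}) becomes $MY=Vw(0)$, where
\be
M=\int_0^{x_c}\left[H-\lambda
\begin{pmatrix}n&s\\ s&s^2/n_n\end{pmatrix}\right]dx+Z\,ee^{T}.
\label{M}
\ee
The corresponding response is $\chi_R=n(0)-G_R$, with
\be
G_R=\begin{cases}w(0)\cdot M^{-1}w(0),&T<T_C,\\ n(0)^2/Z,&T>T_C.\end{cases}
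\label{GR}
\ee
Its denominator is $\Delta_R=\phi(x_c)\det M$ below $T_C$ and $\Delta_R=\phi(0)Z$ above, both taken at $a=1$. Because $ee^T$ has rank one, $\Delta_R$ and $\Delta_R\chi_R$ are linear combinations of $\phi(x_c)$ and $\phi'(x_c)$ with real coefficients. For $c<c_0$, where $\phi_-=\phi_+^*$, this implies
\be
\Delta_R=\Delta_0+R\Delta_0^*,\qquad
\Imag\chi_R=\frac{(1-|R|^2)\,\Imag\chi_0}{|1+R\Delta_0^*/\Delta_0|^2}.
\label{poisson}
\ee
For the classical ideal gas $\phi_\pm$ are pure exponentials, and
\be
\chi_R=n_0\left[1+\frac{4(1+R)}{1-10\gamma+(1+10\gamma)R}\right].
\label{ideal}
\ee
At $R=0$ the pole $\gamma=1/10$ is the adiabatic sound, $c_a^2=5/3$, and $\Imag\chi_0=40n_0k/(1+100k^2)$ is the continuum, Eq.~(11) of \cite{BPS}. We now show that $R=0$ is not the value selected by the gas.

\textit{Reflecting layer.} For large $\Omega$, dissipation becomes important near the point $X\simeq\ln\Omega$ defined by
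\be
Xe^{X}=\Omega .
\ee
Put $y=x-X$. In (\ref{sh1}) and (\ref{sh2}) we use the limits (\ref{tail}) and replace the explicit factor $x$ by $X$. The error will be estimated afterwards. With $\theta=\partial_y\phi$ and $\Lambda=2\lambda/5=1/4-\gamma^2$ we obtain
\begin{align}
(1-ie^y\partial_y^2)u&=\phi,\nonumber\\
(1-\partial_y)\big(1-i\,\Prn^{-1}e^y\partial_y^2\big)\theta&=\Lambda u .
\label{layer}
\end{align}

This sixth order system can be reduced exactly to second order. In terms of $\varrho=2e^{-y/2}$, the operator $e^y\partial_y^2$ is the radial Laplacian of an auxiliary plane, and $\partial_y=-\varrho\partial_\varrho/2$. We take the Fourier transform in this plane, with wave number $K$, and put $t=iK^2$. Then $-ie^y\partial_y^2\to t$ and $\partial_y\to1+t\partial_t$. Writing $\hat\phi=F(t)/t$ we have $\hat\theta=dF/dt$ and $\hat u=F/[t(1+t)]$, and
\be
\frac{d}{dt}\left[\Big(1+\frac t{\Prn}\Big)\frac{dF}{dt}\right]+\frac{\Lambda F}{t^2(1+t)}=0 .
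\label{heun}
\ee
At large $t$ the solutions behave as $1$ or $\ln t$, and the second has infinite dissipation. We therefore choose $F(\infty)=1$, so that $dF/dt=O(t^{-3})$. The gradients of $u$ and $\theta$ in the plane are then bounded, and their $y$ derivatives are $O(e^{-y/2})$ as $y\to+\infty$. At small $t$,
\be
F\simeq C(\gamma)\,t^{1/2-\gamma}+C(-\gamma)\,t^{1/2+\gamma},
\ee
each term being multiplied by a power series in $t$. These terms fix the behavior at large $\varrho$. The inverse transform of $K^{-2\alpha}$ is $e^{(1-\alpha)y}\Gamma(1-\alpha)/4\pi\Gamma(\alpha)$. Hence, for $y\to-\infty$, the solution is proportional to $e^{(1/2-\gamma)x}+Re^{(1/2+\gamma)x}$, each term having relative corrections $O(e^y)$, with
\be
R=S\,e^{i\pi\gamma-2\gamma X},\qquad
S=\frac{C(-\gamma)\,\Gamma^2(\frac12+\gamma)}{C(\gamma)\,\Gamma^2(\frac12-\gamma)} .
\label{R}
\ee

For $\gamma=ik$, $F$ is real on $t>0$, so $C(-\gamma)=C(\gamma)^*\neq0$. Thus $|S|=1$ and $|R|=e^{-\pi k}$ for every $\Prn$. For $0<\gamma<1/2$, a zero of $C(\gamma)$ would give $\int_0^\infty(dF/dt)^2dt\le\Lambda\int_0^\infty F^2t^{-2}dt$ with $F(0)=0$ and $\Lambda<1/4$, contradicting Hardy's inequality. In this range $S<0$, because the energy flux into the layer equals the dissipation and is a positive multiple of $-\gamma S\sin\pi\gamma$.

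Equation (\ref{heun}) is of Heun type. For $\Prn=1$, the value of the single relaxation time model, it is hypergeometric. With $\alpha_\pm=\frac12+\gamma\pm i\sqrt\Lambda$,
\begin{align}
F&=\Big(\frac t{1+t}\Big)^{1/2+\gamma}{}_2F_1\Big(\alpha_+,\alpha_-;1;\frac1{1+t}\Big),\nonumber\\
C(\gamma)&=\frac{\Gamma(2\gamma)}{\Gamma(\alpha_+)\Gamma(\alpha_-)} .
\label{Pr1}
\end{align}

\textit{High frequency regime.} We now prove that (\ref{GR}), with $R$ given by (\ref{R}), approximates the exact response. Let $c$ vary in a compact set of positive values which excludes $c_0$, and let $b=\mathrm{Re}\,\gamma<1/2$. Let $\Psi$ solve (\ref{weak}) with $V=1$, and put $\mathcal D=\Imag\chi$ and $E=e^{X/2}\sqrt{\mathcal D}$. Note that $|\epsilon|\propto e^{-X}/X$.

We first bound $\Psi$ by its dissipation. By (\ref{diss}), on the interval $[X,X+1]$ the functions $\theta$ and $u$ differ from constants $\theta_0$ and $u_0$ by $O(E)$. Integrate (\ref{sh1}) against two fixed bump functions with disjoint supports in this interval. Since $\phi'=\beta\theta$, this gives $\theta_0=O(E)$ and $\phi=u_0+O(E)$. Integrating (\ref{sh2}) against one bump function then gives $u_0=O(E)$. Equation (\ref{diss}) and the Schwarz inequality extend the bound. For $x$ away from zero, $|\phi|$, $|\theta|$ and $|u|$ are at most $E$ times a polynomial in $x$ and $X$.

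Next we build a trial field $\Psi_t$. For $x<X/2$ it is the dissipationless solution with reflection amplitude (\ref{R}) and some source $V_t$, normalized so that $a$ and the core values are bounded. For $x>X/2+1$ its components $\phi$ and $u$ are the matching solution of (\ref{layer}). They are joined by a smooth cutoff in between, and $\theta_t=\phi_t'/\beta$ in the shell. Define the residual $\ell(\tilde\Psi)=\mathcal B(\Psi_t,\tilde\Psi)-V_t\tilde p(0)$. The symmetry of $\mathcal B$ gives the exact identity
\be
p_t(0)-V_tG=\ell(\Psi).
\label{recip}
\ee
The residual has four parts.

(i) The dissipative terms for $x<X/2$. Here the trial fields are $O(e^{(1/2-b)x})$. By the Schwarz inequality and (\ref{diss}), this part is at most of order
\[
\Big[\mathcal D|\epsilon|\int_0^{X/2}\!xe^{(1-2b)x}dx\Big]^{1/2}\lesssim e^{-(1+2b)X/4}\sqrt{\mathcal D}.
\]

(ii) The terms in the junction, and the virial corrections beyond it. Both have relative size $O(e^{-X/2})$ at $x=X/2$, and the virial terms decrease exponentially outwards. There the density is $O(e^{-X/2})$ and the trial field is $O(e^{(1-2b)X/4})$. Multiplying these three factors by the bound on $\Psi$ gives the same estimate as in (i), up to a power of $X$.

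(iii) The replacement of $x$ by $X$, which leaves the term $\epsilon\int y\,(\kappa\theta_t'\theta'+\lambda\eta u_t'u')dx$ over $x>X/2$. By the Schwarz inequality its square is at most of order
\[
\mathcal D|\epsilon|\int\frac{y^2}{x}\big(|\theta_t'|^2+|u_t'|^2\big)dx\lesssim \frac{e^{-2bX}}{X^2}\,\mathcal D .
\]
Indeed $\theta_t'$ and $u_t'$ are $O(e^{(1/2-b)X})$ times a function of $y$ which decays exponentially in both directions.

(iv) Below $T_C$, the jump of the dissipationless $\theta$ at $x_c$. We cancel it by adding a bounded function $\theta_d$, supported in $[x_c,x_c+d]$, with $\theta_d'=O(1/d)$ and $\int\beta\theta_d\,dx=0$. This changes $\phi_t$ by $O(d)$ in that interval only. The gradient term contributes $O(\sqrt{|\epsilon|\mathcal D/d})$. In $\int nc_p\theta_d\theta\,dx$, the part containing $\theta-\theta(x_c)$ is $O(\sqrt{d^3\mathcal D/|\epsilon|})$. The remaining terms are $O(d^2)$ times the bound on $\Psi$. For $d=|\epsilon|^{1/2}$ the total is $O(e^{-X/4}\sqrt{\mathcal D})$.

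Since $(1+2b)/4>b$, we conclude that
\be
|p_t(0)-V_tG|\le\mathrm{const}\left(\frac{e^{-bX}}{X}+e^{-X/4}\right)\sqrt{\Imag\chi},
\label{bound}
\ee
where the second term is absent above $T_C$. Away from the zeros of $\Delta_0$ we can take $V_t=1$. In fact $|\Delta_R|\ge(1-e^{-\pi k})|\Delta_0|$ for $c<c_0$, while $R\to0$ for $c>c_0$. Then $p_t(0)=G_R$ is bounded. Using $\Imag\chi\le|G_R|+|G-G_R|$ we arrive at our central result,
\be
\chi=\chi_R+O(1/\ln\Omega),
\label{main}
\ee
uniformly on compact sets of $c>0$ which avoid $c_0$ and the zeros of $\Delta_0$.

For $c<c_0$, Eqs.~(\ref{poisson}) and (\ref{main}) give
\be
\Imag\chi=\frac{\sinh\pi k}{\cosh\pi k+\cos\vartheta}\;\Imag\chi_0+O\Big(\frac1{\ln\Omega}\Big),
\label{FP}
\ee
with $\vartheta=\arg S-2\arg\Delta_0-2kX$. Wherever $\Imag\chi_0\neq0$, the response has no limit as $\Omega\to\infty$. The prefactor oscillates between $\tanh(\pi k/2)$ and $\coth(\pi k/2)$. The continuum of \cite{BPS} has its maximum at $k=1/10$, where these values are $0.16$ and $6.4$. The continuum is recovered only after averaging over $\vartheta$, since the prefactor has unit mean.

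At fixed $\Omega$, Eq.~(\ref{FP}) describes a comb of lines, which are standing waves between the axis and the layer. To leading order in $1/X$ its poles have spacing $\pi/X$ in $k$ and $\Imag k=\pi k/2X$. Their relative spacing and damping are
\be
\frac{\delta c}{c}=\frac{2\pi}{X}\frac{c}{c_0}\sqrt{1-\frac{c^2}{c_0^2}},\qquad
-\frac{\Imag c}{c}=\frac{\pi}{2X}\Big(1-\frac{c^2}{c_0^2}\Big).
\ee
These laws depend neither on the equation of state nor on $\Prn$, and hold in both phases. The lines are resolved for $k\lesssim1$.

The layer also controls the damping of a mode with velocity $c_1>c_0$ in the normal phase. Near such a zero of $\Delta_0$ we take $a=1$, so that $p_t(0)$ stays away from zero. Dividing (\ref{bound}) by $|Gp_t(0)|$ gives $|G^{-1}-G_R^{-1}|\lesssim X^{-1}e^{-\gamma X}(\Imag G^{-1})^{1/2}$. Since $\Imag G_R^{-1}=O(e^{-2\gamma X})$, the difference is $O(e^{-2\gamma X}/X)$. From (\ref{SL}) one finds $\phi_+^2(0)\,\partial_RZ=-5\gamma n_0$ and $\phi_+^2(0)\,\partial_\lambda Z=-\int n\phi_+^2dx$. The line is therefore a Lorentzian with complex velocity $c$ given by
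\be
\frac{c-c_1}{c_1}=\frac{5\gamma\,n_0c_1^2\,S(\gamma)}{2\int n\phi_+^2dx}\Big(\frac{iX}{\Omega}\Big)^{2\gamma}\Big[1+O\Big(\frac1X\Big)\Big].
\label{width}
\ee
The exponent $2\gamma=\sqrt{1-c_0^2/c_1^2}$ is smaller than one, so the damping is never linear in $\eta$ and $\kappa$. The ratio of the half width to the downward shift is $\tan\pi\gamma$. For the classical gas,
\be
c\simeq c_a\Big[1+\frac{S(1/10)}{12}\Big(\frac{iX}{\Omega}\Big)^{1/5}\Big],
\ee
and (\ref{Pr1}) gives $S(1/10)\approx-0.40$ for $\Prn=1$.

\textit{Superfluid phase.} Below $T_C$ the high frequency counterpart of the 1D dispersion relation is
\be
\det M=0 .
\label{disp}
\ee
The reflected wave can be omitted for $c>c_0$, where $R\to0$, and for $c\ll c_0$, where $e^{-\pi k}$ is negligible. These two cases describe second sound at the two ends of the superfluid phase. In both we take $\Omega\to\infty$ first.

Close to $T_C$ the core is small, $x_c\propto T_C-T$. We use $\phi(x_c)$ and $\theta$ as core variables. The integrand of (\ref{M}) corresponds to the quadratic form
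\[
\partial_\mu n\,\phi^2-2n\beta\phi\theta+nc_p\theta^2
-\lambda n\big(\phi^2+\sigma^2\theta^2n_s/n_n\big),
\]
with $\phi=\phi(x_c)+O(x_c)\theta$. Let $\bar n_s\propto x_c^{2/3}$ be the average of $n_s$ over the core. For $\lambda\sim x_c^{-2/3}$ the leading terms are
\be
M_{\theta\theta}\simeq x_c(nc_p-\lambda\sigma^2\bar n_s),\qquad M_{\phi\theta}\simeq-x_cn\beta ,
\ee
and $M_{\phi\phi}\simeq Z\simeq in\sqrt{\lambda g_+}$. The last expression follows from the WKB solution of (\ref{SL}), and $g_\pm$ are the values of $g$ at $x_c\pm0$. Solving $M_{\theta\theta}=M_{\phi\theta}^2/M_{\phi\phi}$ gives
\be
c_2^2\simeq\frac{\sigma^2}{c_p}\frac{\bar n_s}{n},\qquad
-\frac{\Imag c_2}{c_2}\simeq\frac{x_c\,c_2}{2g_-\sqrt{g_+}} .
\label{nearTc}
\ee
Thus $c_2\propto(T_C-T)^{1/3}$. In the 1D regime $c_2^2$ is instead proportional to $x_c\bar n_s$, so that $c_2\propto(T_C-T)^{5/6}$. The reason is that the shell no longer shares the temperature oscillation of the core. The relative damping scales as $(T_C-T)^{4/3}$ and contains no transport coefficient. It is caused by the thermal expansion of the core, which radiates internal waves into the shell.

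At low temperature we specialize to the unitary Fermi gas, with chemical potential $\mu_0\gg T$ on the axis. The shell is then independent of $\mu_0$, and $Z=n(x_c)+O(\lambda)$ for small $\lambda$. In the variables $(h,\theta)$ one finds $M_{12}=s(0)+O(\lambda)$, which tends to zero, so the two sounds decouple. The condition $M_{11}=0$ gives $c_1^2=2\mu_0/5$, as in the 1D regime. The other diagonal element is
\be
M_{22}=J-\lambda\int_0^{x_c}\frac{s^2}{n_n}dx+O(\lambda),
\ee
where $J=(s^2/n)_{x_c}+\int_0^{x_c}\partial_Ts\,dx$. Deep in the core the excitations are phonons of velocity $v=\sqrt{2(\mu_0-x)/3}$, with $s=2\pi^2/45\hbar^3v^3$ and $n_n=s/v^2$ \cite{khalatnikov,hou}. The integral in $J$ therefore converges as $\mu_0\to\infty$, and $J\to j/\hbar^3$ with $j$ a universal number. The integral of $s^2/n_n$ instead grows as $2\pi^2\sqrt{6\mu_0}/45\hbar^3$. Restoring units,
\be
mc_2^2\simeq\frac{2\pi^2}{45j}\sqrt{6\mu_0T}.
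\label{lowT}
\ee
Hence $c_2\propto T^{1/4}$, whereas the 1D equations give $c_2\propto T^{1/2}$ \cite{hou}. At low temperature second sound lies above $c_0$ and does not radiate. This result requires the phonons to remain in local equilibrium.

We close with the range of validity. At the reflecting layer the ratio of the mean free path to the density scale length is of order $\omega/\omega_\perp\sqrt X$. The layer thus lies inside the hydrodynamic region, well before the cutoff of \cite{KPS}. The high frequency regime nevertheless requires $\omega_\perp\tau\ll1$, and the convergence in (\ref{main}) is only logarithmic, with $X\approx7$ for $\Omega=10^4$. At moderate $\Omega$, quantitative line positions should be taken from Eq.~(\ref{weak}), which holds throughout the crossover but which we have solved only in its two limits.

\end{document}
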